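# Type I algebras, weakly mixing sets, and symmetry of projective tensor products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Samei and Wiersma proved that the projective tensor product of two C\*-algebras is symmetric exactly when one factor is type I. We extend this classification to ℓ¹ crossed products. Besides the known conditions on the algebra and on the group, exactly one new obstruction appears: a weakly mixing subset of the spectrum. The same method classifies the symmetric second countable locally compact groups that have an open abelian normal subgroup, and answers the Leptin–Poguntke question for them.

## 1. Introduction

A Banach \*-algebra $\mathcal L$ is *symmetric* if every $f^*f$ has spectrum in $[0,\infty)$. It is *rigidly symmetric* if the projective tensor product $\mathcal L\otimes_\gamma B$ is symmetric for every C\*-algebra $B$.

### Known results

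* For C\*-algebras $A$ and $B$, the algebra $A\otimes_\gamma B$ is symmetric if and only if $A$ or $B$ is type I. Sufficiency is due to Kugler [K]. Necessity is the main theorem of Lee, Samei and Wiersma [LSW].
* Omland [O] recently proved that, for a discrete group $G$, the algebra $\ell^1(G)$ is symmetric if and only if $G$ is *FC-hypercentral*. This means that every nontrivial quotient of $G$ has a nontrivial finite conjugacy class.
* The algebra $L^1(G)$ is rigidly symmetric for compact groups and for nilpotent locally compact groups [LP, Po]. Whether every symmetric $L^1(G)$ is rigidly symmetric is a question going back to Leptin and Poguntke; see [FJM, LSW].

### New results

A *system* $(A,G)$ is a C\*-algebra $A$ with an action $\alpha$ of a discrete group $G$. The algebra $\ell^1(G,A)$ consists of the absolutely convergent sums $\sum a_g\delta_g$, where $\delta_ga\delta_g^{-1}=\alpha_g(a)$ and $\delta_g^*=\delta_g^{-1}$. The group acts on the spectrum $\widehat A$ by $g\pi=\pi\circ\alpha_g^{-1}$.

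We adapt a notion of Blanchard and Huang [BH]. Let $G$ act on a topological space $X$. A nonempty set $Z\subset X$ without isolated points is *weakly mixing* if, for any open sets $U_1,\dots,U_m$ meeting $Z$, there is $g\in G$ with
$$g(U_i\cap Z)\cap U_j\neq\emptyset\qquad\text{for all }i,j.$$
The set $Z$ need not be invariant.

**Definition.** A system with $A$ separable is *unmixed* if $A$ is type I and $\widehat A$ has no weakly mixing subset. A nonseparable system is unmixed if $(A_0,G_0)$ is unmixed for every subgroup $G_0$ and every separable $G_0$-invariant C\*-subalgebra $A_0$.

**Theorem A.** *Let $(A,G)$ and $(B,H)$ be systems. Put $\mathcal L=\ell^1(G,A)\otimes_\gamma\ell^1(H,B)$, and let $\Phi:\mathcal L\to\ell^1(G\times H,A\otimes_{\min}B)$ be the canonical map.*

1. *$\Phi$ preserves spectral radii if and only if one of the two systems is unmixed. If neither is, then $\mathcal L$ is not symmetric.*
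2. *If $G$ and $H$ are FC-hypercentral, then $\mathcal L$ is symmetric if and only if one of the two systems is unmixed.*
3. *If $A$ and $B$ are unital and nonzero, then $\mathcal L$ is symmetric if and only if $G$ and $H$ are FC-hypercentral and one of the two systems is unmixed.*

For the trivial group, unmixed just means type I. Indeed, a weakly mixing set would then have irreducible closure. In the spectrum of a type I algebra, this closure has a nonempty relatively open Hausdorff subset, which would have to be an isolated point. Moreover, an algebra is type I exactly when all its separable subalgebras are [Pe, Ch. 6].

Thus $G=H=1$ in (2) gives the main theorem of [LSW], and $A=B=\mathbb C$, $H=1$ in (3) gives Omland's theorem.

**Corollary 1.** *For $A$ unital and nonzero, the following are equivalent:*

* *$\ell^1(G,A)$ is rigidly symmetric;*
* *$\ell^1(G,A)\otimes_\gamma B$ is symmetric for some C\*-algebra $B$ not of type I;*
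* *$\ell^1(G,A)\otimes_\gamma\ell^1(G,A)$ is symmetric;*
* *$G$ is FC-hypercentral and $(A,G)$ is unmixed.*

The dynamical condition matters already for $G=\mathbb Z$ and commutative $A$; see Section 8. For group algebras, the same obstruction destroys symmetry itself.

**Theorem B.** *Let $G$ be a second countable locally compact group with an open abelian normal subgroup $N$. The following are equivalent:*

1. *$L^1(G)$ is symmetric;*
2. *$L^1(G)$ is rigidly symmetric;*
3. *$G/N$ is FC-hypercentral, and $\widehat N$ has no weakly mixing subset for the conjugation action.*

**Corollary 2.** *Let a countable discrete group $Q$ act linearly on $k^n$, where $k$ is a local field. Then $L^1(k^n\rtimes Q)$ is symmetric, equivalently rigidly symmetric, if and only if $Q$ is FC-hypercentral.*

This covers $\mathbb Q_p\rtimes\mathbb Z$, whose symmetry is a question of Palma listed as open in [C]. That group also shows that rigid symmetry does not imply hypersymmetry, a point left undecided in [FJM]. We do not settle the Leptin–Poguntke question for arbitrary locally compact groups.

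Section 4 uses Misiurewicz's proof of the variational principle, in the relative form of [LW], and the classical Pinsker tail argument. For a single transformation, the link between entropy and weakly mixing sets is due to [BH]. We claim no novelty for the facts about discrete groups in Proposition 6.1, but include proofs.

## 2. Preliminaries

Write $r$ for the spectral radius and $\|\cdot\|_*$ for the largest C\*-seminorm. We use the following standard facts [Pa].

* Symmetry passes to closed \*-subalgebras and to quotients.
* Symmetry is equivalent to all self-adjoint elements having real spectrum (Shirali–Ford).
* In a symmetric algebra, $r(f)\le\|f\|_*$ for all $f$ (Pták).

**Lemma 2.1.** *Let $\Phi:\mathcal L\to\mathcal M$ be a contractive \*-homomorphism of Banach \*-algebras.*

(a) *If $\Phi$ preserves spectral radii and $\mathcal M$ is symmetric, then $\mathcal L$ is symmetric.*

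(b) *Suppose that for every simple module $E=\mathcal L/L$, with $L$ a maximal modular left ideal, there is a multiplier $b$ of $\mathcal L$ with the following properties: $b^2E\ne0$, and for every $F\in\mathcal L$ all eigenvalues of $bFb$ on $E$ have modulus at most $\|\Phi F\|$. Then $\Phi$ preserves spectral radii.*

*Proof.* (a) If $f=f^*$, then $r(e^{itf}-1)\le2$ for all real $t$. So $f$ has real spectrum.

(b) Let $\lambda$ be a spectral value of $f$ with $|\lambda|=r(f)>0$. It is a boundary point of the spectrum, so $\lambda-f$ is not left invertible in the unitization. Hence $\mathcal L(\lambda-f)$ lies in a maximal modular left ideal $L$. The vector $\xi=f+L\in E$ is nonzero and satisfies $f\xi=\lambda\xi$.

By simplicity there are $u,u'\in\mathcal L$ with $u'b^2u\xi=\xi$. Then $bu\xi$ is an eigenvector of $b(uf^nu')b$ with eigenvalue $\lambda^n$. Therefore $|\lambda|^n\le\|u\|\|u'\|\|(\Phi f)^n\|$, and $r(f)\le r(\Phi f)$. The reverse inequality is automatic. ∎

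Elements of $A\delta_g$ are called *homogeneous* of degree $g$. Their $\ell^1$ norm is their norm in the C\*-algebra $A\rtimes_rG$. We identify the algebra $\mathcal L$ of Theorem A with $\ell^1(G\times H,A\otimes_\gamma B)$.

## 3. Mixing destroys symmetry

Let $(A,G)$ be a separable system that is not unmixed. Then $A$ has a proper closed ideal $J$, not necessarily invariant, with two properties.

**(J1)** $A/J$ has no one-dimensional hereditary subalgebra.

**(J2)** For any closed ideals $I_1,\dots,I_m\not\subset J$, there is $g$ with $I_i\cap\alpha_g^{-1}(I_j)\not\subset J$ for all $i,j$.

If $A$ is not type I, Glimm's theorem gives an irreducible representation whose image contains no nonzero compact operator. Its kernel satisfies (J1). Being prime, it satisfies (J2) with $g=e$.

If $Z\subset\widehat A$ is weakly mixing, take $J=\bigcap_{\pi\in Z}\ker\pi$. Then (J2) restates the mixing condition, and a failure of (J1) would give an isolated point of $Z$.

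Call an element or subset of $A$ *visible* if it is not contained in $J$. In this section right ideals of $A$ are closed, and $R,R'$ are *orthogonal* if $R^*R'=0$. Put $\widetilde R=\bigcup_gR\delta_g$. A homogeneous contraction $v$ is *isometric on $R$* if $v^*v\xi=\xi$ for all $\xi\in R$. Equivalently, $(v\xi)^*(v\xi)=\xi^*\xi$ for all $\xi\in R$.

Every visible right ideal $R$ contains infinitely many pairwise orthogonal visible positive elements. To see this, take a visible positive $a\in R$. By (J1), the image of $\overline{aAa}$ in $A/J$ contains two orthogonal nonzero positive elements. Lift their difference to a self-adjoint $h\in\overline{aAa}$. Then $h_+$ and $h_-$ are visible and orthogonal. Now repeat with $h_-$ in place of $a$.

**Lemma 3.1.** *Let $(R_i)$ and $(S_j)$ be two finite families, each consisting of pairwise orthogonal visible right ideals. There are a contraction $v\in A\delta_g$, for some $g$, and pairwise orthogonal visible right ideals $R_{ij}\subset R_i$ such that*
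$$v^*\in\Big(\sum_iR_i\Big)\delta_g^{-1},\qquad v\text{ is isometric on }R_{ij},\qquad vR_{ij}\subset\widetilde S_j.$$

*Proof.* Choose pairwise orthogonal visible positive elements $a_{ij}\in R_i$, and likewise $b_{ij}\in S_j$. Apply (J2) to the ideals they generate. This gives a single $g$ such that $\alpha_g^{-1}(b_{ij})Aa_{ij}\not\subset J$ for all $i,j$. Hence there are $y_{ij}\in b_{ij}\delta_gAa_{ij}$ with $\|y_{ij}^*y_{ij}+J\|>1$. Put
$$v_{ij}=y_{ij}\max(1,y_{ij}^*y_{ij})^{-1/2},\qquad R_{ij}=\overline{(y_{ij}^*y_{ij}-1)_+A}.$$

Then $v_{ij}\in b_{ij}A\delta_g$ and $v_{ij}^*\in a_{ij}A\delta_g^{-1}$. So these contractions have orthogonal ranges and orthogonal sources, and $v=\sum v_{ij}$ is a contraction. On $R_{ij}$ it acts as $v_{ij}$, and $v_{ij}^*v_{ij}=\min(1,y_{ij}^*y_{ij})$ acts there as the identity. ∎

Define words in the alphabet $\{0,1,2,\dots\}$ by
$$W_0=0,\qquad W_k=W_{k-1}\,(2k-1)\,(2k)\,W_{k-1}\,(2k-1).$$
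The word $W_k$ has length $n_k=2^{k+2}-3$ and contains $2^k$ zeros. Give the letters the weights $c_0=1$ and $c_{2j-1}=c_{2j}=2^{-j}$. Then $\sum_{a\ge0}c_a=3$, and the product of the weights along $W_k$ is
$$c(W_k)=\prod_{j=1}^k2^{-3j2^{k-j}}\ge64^{-2^k}.\tag{1}$$

The next lemma realizes all these words, with a free choice among $d$ states at each zero.

**Lemma 3.2.** *Let $P_1,\dots,P_d,E_1,E_2,\dots$ be pairwise orthogonal visible right ideals. There are homogeneous contractions $x_0,x_1,\dots$, with $x_a^*\in\widetilde E_a$ for $a\ge1$, such that the following holds for every $k$.*

*Write $W_k=a_1\dots a_n$ and $X_k=x_{a_n}\cdots x_{a_1}$. There are pairwise orthogonal visible right ideals $R_{\mathbf i}$, indexed by $\mathbf i\in\{1,\dots,d\}^{2^k}$, on which $X_k$ is isometric, and such that for $1\le l\le n$*
$$x_{a_{l-1}}\cdots x_{a_1}R_{\mathbf i}\subset
\begin{cases}\widetilde E_{a_l}&\text{if }a_l\ge1,\\ \widetilde P_{i_m}&\text{if $a_l$ is the $m$-th zero of }W_k.\end{cases}\tag{2}$$

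*Proof.* We use induction on $k$, with the extra requirement $X_kR_{\mathbf i}\subset\widetilde E_{2k+1}$. For $k=0$, apply Lemma 3.1 to $(P_i)$ and $(E_1)$ to get $x_0$.

Suppose that $X=X_{k-1}$ and the corresponding $R_{\mathbf i}$ have been constructed. Apply Lemma 3.1 to $(R_{\mathbf i})$ and $(E_{2k},E_{2k+1})$. We get $v$, isometric on ideals $R'_{\mathbf i},R''_{\mathbf i}\subset R_{\mathbf i}$, with
$$vR'_{\mathbf i}\subset\widetilde E_{2k},\qquad vR''_{\mathbf i}\subset\widetilde E_{2k+1}.$$
Apply it again to $(R'_{\mathbf i})$ and $(R''_{\mathbf j})$. We get $v'$, isometric on ideals $R_{\mathbf{ij}}\subset R'_{\mathbf i}$, with $v'R_{\mathbf{ij}}\subset\widetilde{R''_{\mathbf j}}$. Set
$$x_{2k-1}=vX^*,\qquad x_{2k}=v'v^*.$$
Their adjoints $Xv^*$ and $vv'^*$ lie in $\widetilde E_{2k-1}$ and $\widetilde E_{2k}$, respectively.

On $\xi\in R_{\mathbf{ij}}$, the five parts of $W_k$ act successively as
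$$\xi\mapsto X\xi\mapsto v\xi\mapsto v'\xi\mapsto Xv'\xi\mapsto vv'\xi.$$
These five images lie in $\widetilde E_{2k-1}$, $\widetilde E_{2k}$, $\widetilde{R''_{\mathbf j}}$, $\widetilde E_{2k-1}$ and $\widetilde E_{2k+1}$, respectively. The two copies of $W_{k-1}$ satisfy (2) with indices $\mathbf i$ and $\mathbf j$. Finally, $(vv'\xi)^*(vv'\xi)=\xi^*\xi$. ∎

From now on, fix $d=2^{28}$ and $\omega=e^{2\pi i/d}$. At level $k$, put
$$M=d^{2^k},\qquad \Omega_{\mathbf{ij}}=\prod_m\omega^{i_mj_m}.$$
The $M\times M$ matrix $\Omega/\sqrt M$ is unitary, so $\Omega$ has trace norm $M^{3/2}$. By (1),
$$c(W_k)\sqrt M\ge 2^{8\cdot2^k}\ge4^{n_k}.\tag{3}$$

**Proposition 3.3.** *If neither system in Theorem A is unmixed, there is $f\in\mathcal L$ with $\|\Phi f\|\le3$, $\|f\|_*\le3$ and $r(f)\ge4$.*

*Proof.* Work first in a separable subsystem of $(A,G)$ that is not unmixed. Choose pairwise orthogonal positive elements $h_1,h_2,\dots$ with $\|h_i+J\|>1$. For $i\le d$, put $p_i=\min(h_i,1)$ and let $P_i$ be the right ideal generated by $(h_i-1)_+$. Let $E_a$ be the right ideal generated by $h_{d+a}$.

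Lemma 3.2 gives $x_a,X_k,R_{\mathbf i}$. Construct $q_j,y_a,Y_k,S_{\mathbf j}$ in the same way for $(B,H)$. In $\mathcal L$, define
$$f=(x_0\otimes y_0)\sum_{i,j=1}^d\omega^{ij}p_i\otimes q_j+\sum_{a\ge1}c_a\,x_a\otimes y_a.$$
The $p_i\otimes q_j$ are mutually orthogonal self-adjoint contractions. Hence $\|\Phi f\|\le3$ and $\|f\|_*\le3$.

Let $\xi\in R_{\mathbf i}$ and $\eta\in S_{\mathbf j}$, and apply $f$ repeatedly to $\xi\otimes\eta$. By (2) and orthogonality, only one term of $f$ acts nontrivially at each of the first $n_k$ steps. Thus
$$f^{n_k}(\xi\otimes\eta)=c(W_k)\,\Omega_{\mathbf{ij}}\,X_k\xi\otimes Y_k\eta.$$
Let $u\in A\otimes_\gamma B$ be the coefficient of $(X_k\otimes Y_k)^*f^{n_k}$ at the identity of $G\times H$. Then
$$\|u\|\le\|f^{n_k}\|,\qquad u(\xi\otimes\eta)=c(W_k)\,\Omega_{\mathbf{ij}}\,\xi\otimes\eta.$$

Represent the full algebras $A$ and $B$ faithfully on $\mathcal H$ and $\mathcal K$. Choose unit vectors $e_{\mathbf i}\in R_{\mathbf i}\mathcal H$ and $e'_{\mathbf j}\in S_{\mathbf j}\mathcal K$. Both families are orthonormal.

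The algebra $A\otimes_\gamma B$ acts contractively on $\mathcal H\otimes_\gamma\mathcal K$. In that space, the norm of $\sum m_{\mathbf{ij}}e_{\mathbf i}\otimes e'_{\mathbf j}$ is the trace norm of the matrix $m$. The element $u$ sends the all-ones matrix, which has trace norm $M$, to $c(W_k)\Omega$. So (3) gives $\|f^{n_k}\|\ge4^{n_k}$ for all $k$. ∎

## 4. An entropy lemma

Let $G$ act by homeomorphisms on a topological space $X$. Let $V\subset X$ be an open subset that is second countable, locally compact and Hausdorff. Fix a metric $\rho$ on its one-point compactification $V^+$.

Let $S$ be a countable set. For each $s\in S$, fix an element $g_s\in G$, a compact set $K_s\subset V\cap g_s^{-1}V$, and a number $p_s\ge0$, with $\sum p_s<\infty$. For a word $w=s_0\dots s_{n-1}$, put
$$t_0=e,\quad t_i=g_{s_{i-1}}\cdots g_{s_0},\quad p_w=\prod_ip_{s_i},\quad K_w=\{x:t_ix\in K_{s_i}\text{ for }0\le i<n\}.$$
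The set $K_w$ is compact. Let $\operatorname{sep}_\theta(w)$ be the largest size of a subset of $K_w$ in which distinct points satisfy $\max_{i<n}\rho(t_ix,t_iy)\ge\theta$.

**Lemma 4.1.** *If $X$ has no weakly mixing subset, then for every $\theta>0$,*
$$\limsup_{n\to\infty}\Big(\sum_{|w|=n}p_w\operatorname{sep}_\theta(w)\Big)^{1/n}\le\sum_sp_s.$$

*Proof.* We may assume $\sum p_s=1$. Suppose that, for some $c>0$, the sum over words exceeds $e^{2cn}$ for infinitely many $n$. We construct a weakly mixing set.

*Step 1: selecting words.* We have $\operatorname{sep}_\theta(w)\le C^n$ for some constant $C$. Choose $\kappa:S\to[0,\infty)$ with finite sublevel sets such that $L=\sum p_se^{\kappa(s)}<\infty$. Put $R=\log(CL)$.

Words with $\sum_i\kappa(s_i)>Rn$ contribute at most $C^nL^ne^{-Rn}=1$ to the sum. So for infinitely many $n$ there is a word $w$ of length $n$ with
$$\sum_i\kappa(s_i)\le Rn,\qquad\operatorname{sep}_\theta(w)\ge e^{cn}.$$

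*Step 2: an invariant measure.* Let $S^+=S\cup\{\infty\}$ be the one-point compactification, and put $\kappa(\infty)=\infty$. Let $\Sigma$ be the set of sequences $(s_i,x_i)\in(S^+\times V^+)^{\mathbb Z}$ such that
$$s_i\ne\infty\ \Longrightarrow\ x_i\in K_{s_i}\text{ and }x_{i+1}=g_{s_i}x_i.$$
It is compact, metrizable and invariant under the left shift $T$.

For each selected word, lift a largest separated set to $\Sigma$, using the letters of $w$ in positions $0,\dots,n-1$ and the letter $\infty$ elsewhere. Let $\sigma_n$ be the uniform probability measure on the lifted points. Along a subsequence, the measures $\mu_n=\frac1n\sum_{i<n}T^i_*\sigma_n$ converge to an invariant probability measure $\mu$. Since $\int\kappa(s_0)\,d\mu\le R$, almost surely no letter equals $\infty$.

Partition $V^+$ into finitely many Borel sets of diameter less than $\theta$, with boundaries that are null for the law of $x_0$ under $\mu$. Pull this back through $x_0$ to a partition $\mathcal P$ of $\Sigma$. Write $\mathcal P_a^b=\bigvee_{i=a}^bT^{-i}\mathcal P$, and write $\mathsf H$ for Shannon entropy. Then $\mathsf H_{\sigma_n}(\mathcal P_0^{n-1})\ge cn$.

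Fix $q\ge1$. Cut $[0,n)$ into blocks of length $q$, leaving at most $2q$ positions over, and sum over the $q$ possible offsets. This gives
$$qcn\le\sum_{i<n}\mathsf H_{T^i_*\sigma_n}(\mathcal P_0^{q-1})+2q^2\log|\mathcal P|.$$

Let $\mathcal Q$ be a finite clopen partition depending only on the letters. Each $T^i_*\sigma_n$ is carried by one atom of $\mathcal Q$, so each entropy on the right may be conditioned on $\mathcal Q$. Conditional entropy is concave in the measure. Hence $\mathsf H_{\mu_n}(\mathcal P_0^{q-1}\mid\mathcal Q)\ge cq-o(1)$.

Let $n\to\infty$, and then refine $\mathcal Q$. We obtain
$$\mathsf H_\mu(\mathcal P_0^{q-1}\mid\mathcal Y)\ge cq\qquad\text{for all }q,\tag{4}$$
where $\mathcal Y$ is the σ-algebra generated by the letters.

*Step 3: relatively trivial tails.* Work modulo $\mu$-null sets. By martingale convergence and Zorn's lemma, we may enlarge $\mathcal Y$ to a maximal $T$-invariant σ-algebra satisfying (4).

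For a finite partition $\mathcal R$ and an invariant σ-algebra $\mathcal Z$, recall that
$$h(\mathcal R\mid\mathcal Z):=\lim_q\tfrac1q\mathsf H(\mathcal R_0^{q-1}\mid\mathcal Z)=\inf_q\tfrac1q\mathsf H(\mathcal R_0^{q-1}\mid\mathcal Z)=\mathsf H(\mathcal R\mid\mathcal R_1^\infty\vee\mathcal Z).$$

Let $\mathcal R$ be a finite partition refining $\mathcal P$, and put $\mathcal T=\bigcap_n(\mathcal R_n^\infty\vee\mathcal Y)$. This is an invariant σ-algebra containing $\mathcal Y$. The last formula gives $h(\mathcal R\mid\mathcal T)=h(\mathcal R\mid\mathcal Y)$. By the chain rule,
$$\mathsf H(\mathcal P_0^{q-1}\mid\mathcal Y)-\mathsf H(\mathcal P_0^{q-1}\mid\mathcal T)\le\mathsf H(\mathcal R_0^{q-1}\mid\mathcal Y)-\mathsf H(\mathcal R_0^{q-1}\mid\mathcal T)=o(q).$$
So $h(\mathcal P\mid\mathcal T)\ge c$, which means that $\mathcal T$ satisfies (4). By maximality, $\mathcal T=\mathcal Y$.

*Step 4: the weakly mixing set.* Let $(\mu_\zeta)_{\zeta\in\Sigma}$ be the conditional measures of $\mu$ given $\mathcal Y$, and let $\nu_\zeta$ be the law of $x_0$ under $\mu_\zeta$. For almost every $\zeta$, the letters are $\mu_\zeta$-almost surely those of $\zeta$. Under $\mu_\zeta$ we therefore have $x_n=t_n(\zeta)x_0$, and $x_n$ has law $\nu_{T^n\zeta}$.

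Let $U,U'$ belong to a countable base of $V$. Put $\phi=1_{\{x_0\in U\}}$ and $\psi_n=1_{\{x_n\in U'\}}$. Choose $\mathcal R$ as in Step 3 so that $\psi_0$ is $\mathcal R$-measurable. Then
$$\mathbb E(\phi\psi_n\mid\mathcal Y)-\mathbb E(\phi\mid\mathcal Y)\,\mathbb E(\psi_n\mid\mathcal Y)
=\mathbb E\Big(\big[\mathbb E(\phi\mid\mathcal R_n^\infty\vee\mathcal Y)-\mathbb E(\phi\mid\mathcal Y)\big]\psi_n\Bigm|\mathcal Y\Big).$$
The right side tends to zero almost surely, by Step 3, reverse martingale convergence and conditional dominated convergence. Thus, for almost every $\zeta$ and all basic $U,U'$,
$$\nu_\zeta\big(U\cap t_n(\zeta)^{-1}U'\big)-\nu_\zeta(U)\,\nu_{T^n\zeta}(U')\longrightarrow0.\tag{5}$$

By Poincaré recurrence, almost every $\zeta$ has times $m_l\to\infty$ with $\nu_{T^{m_l}\zeta}\to\nu_\zeta$ weakly. By (4) with $q=1$, the measure $\nu_\zeta$ is not a point mass on a set of positive measure. Fix $\zeta$ with all these properties, and put $Z=\operatorname{supp}\nu_\zeta\subset K_{s_0(\zeta)}$.

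If basic sets $U,U'$ meet $Z$, then (5) gives
$$\liminf_l\nu_\zeta\big(U\cap t_{m_l}^{-1}U'\big)\ge\nu_\zeta(U)\,\nu_\zeta(U')>0.$$
So $t_{m_l}(U\cap Z)$ meets $U'$ for all large $l$. This proves the mixing condition.

Finally, $Z$ meets two disjoint open subsets of $V$. A single point cannot be sent into both, so $Z$ has no isolated point. Hence $Z$ is weakly mixing, a contradiction. ∎

## 5. The estimate for unmixed systems

Let $\mathcal L$ and $\Phi$ be as in Theorem A. Elements of $A$ act as multipliers of $\mathcal L$.

A positive element $b\in A$ is *abelian* if $D=\overline{bAb}$ is commutative. In that case $b$ has rank at most one in every irreducible representation, and $D=C_0(V)$ for the open set $V=\{x\in\widehat A:x(b)\ne0\}$. Every nonzero type I algebra contains a nonzero abelian element [Pe, §§4.1, 6.1].

**Lemma 5.1.** *Let $(A,G)$ be separable and unmixed, and let $b\in A$ be an abelian positive contraction. Then $r(bfb)\le\|\Phi f\|$ for all $f\in\mathcal L$.*

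*Proof.* For $m=\delta_ga$ and $x\in\widehat A$, put $|m|(x)=\|x(a)\|$. If $m'$ is also homogeneous, then
$$\|m\|=\sup_x|m|(x),\qquad|m'm|(x)\le|m'|(gx)\,|m|(x).\tag{6}$$

Let $M_g=\overline{bA\delta_gb}$. For $m\in M_g$ we have $m^*m\in D$. So $|m|$ belongs to $C_0(V)$, and it vanishes off $V\cap g^{-1}V$. Moreover, $|m\chi|=|m||\chi|$ on $V$ for every $\chi$ in the unitization of $D$.

Let $M_g^c$ consist of those $m\in M_g$ for which $|m|$ vanishes outside a compact subset of $V\cap g^{-1}V$. Functional calculus on $m^*m$ shows that $M_g^c$ is dense in $M_g$.

*Decomposition.* Fix $\varepsilon>0$. Write $bfb$ as an absolutely convergent sum of elementary tensors from the spaces $M_g^c\odot B\delta_h$. Group a long initial segment of the series according to the degree $(g,h)$. We obtain
$$bfb=\sum_{s\in S}T_s,\qquad T_s\in M^c_{g_s}\odot B\delta_{h_s},$$
together with a finite set $S_0\subset S$ and numbers $p_s$ satisfying
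$$p_s>\|\Phi T_s\|\ \ (s\in S_0),\qquad p_s=\|T_s\|\ \ (s\notin S_0),\qquad\sum_sp_s\le\|\Phi f\|+\varepsilon.$$
Choose compact sets $K_s\subset V\cap g_s^{-1}V$ supporting the first tensor factors of $T_s$. We use the notation of Section 4.

*Local estimate.* Let $s\in S_0$ and $x\in K_s$. Write $g=g_s$ and $T_s=\sum_lm_l\otimes z_l$.

Both $x(b)$ and $x(\alpha_g^{-1}b)$ have rank at most one, so $x(\delta_g^{-1}M_g)$ has dimension at most one. Hence there are $m\in M_g$ and scalars $\lambda_l$ with $|m_l-\lambda_lm|(x)=0$. Put $z=\sum\lambda_lz_l$. Applying $x$ to the first tensor factor of $\delta_g^{-1}T_s$ gives $|m|(x)\|z\|\le\|\Phi T_s\|<p_s$.

If $\chi\in D$ satisfies $0\le\chi\le1$ and vanishes outside a neighbourhood $U$ of $x$, then
$$\|T_s\chi\|\le\|z\|\sup_U|m|+\sum_l\|z_l\|\sup_U|m_l-\lambda_lm|.$$
This is less than $p_s$ when $U$ is small. By compactness, there is a single $\theta>0$ with the following property. For every $s\in S_0$ and $x\in K_s$, some $\chi_{s,x}\in D$ equals $1$ on the $\theta$-ball about $x$ and satisfies $\|T_s\chi_{s,x}\|\le p_s$.

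*Products.* For $w=s_0\dots s_{n-1}$, put $T_w=T_{s_{n-1}}\cdots T_{s_0}$. Let $Y$ be a largest $\theta$-separated subset of $K_w$. The open sets
$$O_y=\{x:t_ix\in V\text{ and }\rho(t_ix,t_iy)<\theta\text{ for }0\le i<n\},\qquad y\in Y,$$
cover $K_w$. Choose $\phi_y\in C_c(O_y)$ with $0\le\phi_y\le1$ and $\sum_y\phi_y=1$ on $K_w$.

By (6), the first tensor factors of $T_w$ vanish off $K_w$. So $T_w=\sum_yT_w\phi_y$.

Again by (6), the product $T_w\phi_y$ is unchanged if each $T_{s_i}$ with $s_i\in S_0$ is replaced by $T_{s_i}\chi_{s_i,t_iy}$, because $\chi_{s_i,t_iy}=1$ on $t_iO_y$. Thus $\|T_w\phi_y\|\le p_w$. Consequently
$$\|(bfb)^n\|\le\sum_{|w|=n}p_w\operatorname{sep}_\theta(w),$$
and Lemma 4.1 gives $r(bfb)\le\|\Phi f\|+\varepsilon$. ∎

**Proposition 5.2.** *If $(A,G)$ is unmixed, then $\Phi$ preserves spectral radii.*

*Proof.* Assume first that $A$ is separable, and let $E$ be a simple $\mathcal L$-module. The set $I=\{a\in A:aE=0\}$ is a proper closed invariant ideal of $A$.

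The kernel of $A\otimes_\gamma B\to(A/I)\otimes_\gamma B$ is the closure of $I\odot B$. Hence $E$ is a module over $\ell^1(G\times H,(A/I)\otimes_\gamma B)$. The system $(A/I,G)$ is again unmixed.

Choose a positive contraction $b\in A$ whose image in $A/I$ is nonzero and abelian. Then $b^2E\ne0$. Lemma 5.1, applied in the quotient, bounds the eigenvalues of $bFb$ on $E$ by $\|\Phi F\|$. So Lemma 2.1(b) applies.

In general, each $f\in\mathcal L$ is the image of an element $f_0$ of the corresponding algebra for a separable subsystem of $(A,G)$. Since the minimal tensor norm is injective, $r(f)\le r(f_0)=r(\Phi f_0)=r(\Phi f)$. ∎

## 6. The acting groups and the proof of Theorem A

**Proposition 6.1** (cf. [O]). *Let $\Gamma$ be a discrete group. If $\ell^1(\Gamma)$ is symmetric, then $\Gamma$ is FC-hypercentral. If $\Gamma$ is FC-hypercentral, then $\ell^1(\Gamma)$ is rigidly symmetric.*

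*Proof of the first assertion.* Passing to a quotient, suppose for a contradiction that $\Gamma\ne1$ and all nontrivial conjugacy classes are infinite.

By B. H. Neumann's lemma, finitely many cosets of infinite-index subgroups cannot cover $\Gamma$. Applied to centralizers, this shows that for each finite $F$ there is $s$ for which $(a,b)\mapsto asb$ is injective on $F\times F$. (These are the switching elements of [FHTV].) Hence
$$\sup_s\|R\delta_sR\|=\|R\|^2\qquad\text{for all }R\in\ell^1(\Gamma).$$

By symmetry, $R(f)=(1-f)^{-1}$ exists whenever $\|f\|_*<1$. The space $\ell^1(\Gamma)$ contains no copy of $c_0$, so its norm is not equivalent to a C\*-norm. Choose $f_0$ with $\|f_0\|_*\le1/4$ and $\|f_0\|\ge32$. By Cauchy's estimate, after multiplying $f_0$ by a unimodular scalar we have $\|R(f_0)\|\ge32$.

Suppose that $R=R(f_k)$ has norm at least $2^{k+5}$. Choose $s$ with $\|R\delta_sR\|\ge\|R\|^2/2$. Cauchy's estimate gives $z$ with $|z|=2^{-k-3}$ such that $f_{k+1}=f_k+z\delta_s$ satisfies $\|R(f_{k+1})\|\ge2^{k+6}$. The $f_k$ converge in $\ell^1$ and all satisfy $\|f_k\|_*\le1/2$. This contradicts continuity of inversion.

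*Proof of the second assertion.* Let $C\subset B(\mathcal H)$ be a C\*-algebra, and let $\lambda$ be the regular representation of $\ell^1(\Gamma)\otimes_\gamma C$ on $\ell^2(\Gamma,\mathcal H)$. For a normal subgroup $N$, put
$$\|f\|_N=\sum_{c\in\Gamma/N}\|\lambda(f1_c)\|.$$

Call $N$ *good* if $r(f)\le\|f\|_N$ for all $f$. The trivial subgroup is good. If $N$ is the union of a chain $(N_i)$, then $\|f\|_{N_i}\to\|f\|_N$, by approximation with finitely supported functions. So there is a maximal good subgroup $N$.

Suppose $N\ne\Gamma$. A nontrivial finite conjugacy class of $\Gamma/N$ and its inverse generate a normal subgroup $M/N$. Its centre has finite index, so it has polynomial growth. Its word length $|\cdot|$, viewed as a function on $M$, is invariant under conjugation by $\Gamma$.

Put $w=e^{-\varepsilon|\cdot|}$ on $M$ and $w=0$ elsewhere. Let $D_t$ be multiplication by $w_t=w(t^{-1}\cdot)$, and let $P$ be the projection onto $\ell^2(N,\mathcal H)$. Define
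$$Q(x)=\sum_{t\in\Gamma/N}\|D_t\lambda(x)P\|.$$
Then $\|x\|_N\le Q(x)\le C_\varepsilon\|x\|_1$, where $C_\varepsilon=\sum_{M/N}w<\infty$. Since $D_t\lambda(g)=\lambda(g)D_{g^{-1}t}$, we also have $Q(yx)\le\|y\|_1Q(x)$.

For $m\in M$, conjugation invariance gives $|w_{m^{-1}t}-w_t|\le(e^{\varepsilon|m|}-1)w_t$. So if $y$ is finitely supported in a coset $gM$, then
$$\|D_t\lambda(y)\xi\|\le\Big(\|\lambda(y)\|+\sum_{m\in M}\|y(gm)\|(e^{\varepsilon|m|}-1)\Big)\|D_{g^{-1}t}\xi\|.$$

Given $f$ and $\eta>0$, approximate $f$ by a finitely supported function, split that function along the cosets of $M$, and take $\varepsilon$ small. We get $Q(fx)\le(\|f\|_M+\eta)Q(x)$ for all $x$. Hence
$$r(f)^n\le\|f^n\|_N\le(\|f\|_M+\eta)^{n-1}Q(f).$$
So $M$ is good, contradicting maximality. Thus $\Gamma$ is good, $\lambda$ preserves spectral radii, and Lemma 2.1(a) applies. ∎

*Proof of Theorem A.* Part (1) follows from Propositions 3.3 and 5.2 and Pták's inequality.

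For (2), the group $\Gamma=G\times H$ is FC-hypercentral. Put $D=A\otimes_{\min}B$. The standard map $a\delta_g\mapsto\delta_g\otimes a\delta_g$ (cf. [FJM]) is an isometric \*-embedding of $\ell^1(\Gamma,D)$ into $\ell^1(\Gamma)\otimes_\gamma(D\rtimes_r\Gamma)$. So $\ell^1(\Gamma,D)$ is symmetric by Proposition 6.1. Now use (1) and Lemma 2.1(a).

For (3), suppose that $\mathcal L$ is symmetric, $A$ is unital and nonzero, and $B\ne0$. Choose a nonzero commutative C\*-subalgebra $B_0\subset B$. Then $\ell^1(G)\otimes_\gamma B_0$ is a closed \*-subalgebra of $\mathcal L$ with quotient $\ell^1(G)$. So $G$ is FC-hypercentral. If $B$ is unital, the same holds for $H$, and (2) applies. ∎

Corollary 1 follows from (1), (2) and the last argument.

## 7. Proof of Theorem B

Write $X=\widehat N$ additively, with the action $(gx)(a)=x(g^{-1}ag)$. For a C\*-algebra $B$ and $u\in L^1(N,B)$, put
$$\hat u(x)=\int_Nx(a)u(a)\,da,\qquad\|\hat u\|_{\mathsf A}=\|u\|_1.$$
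This norm is submultiplicative, and is invariant under translations of $X$ and under the action of $G$. With $t_i=g_{i-1}\cdots g_0$, we have
$$\delta_{g_{n-1}}u_{n-1}\cdots\delta_{g_0}u_0=\delta_{t_n}u,\qquad\hat u(x)=\hat u_{n-1}(t_{n-1}x)\cdots\hat u_0(x).\tag{7}$$

The implication (2) ⇒ (1) is trivial.

**(3) ⇒ (2).** Write elements of $L^1(G,B)=L^1(G)\otimes_\gamma B$ as $\sum_{s\in G/N}\delta_{g_s}u_s$, where the $g_s$ are coset representatives. Decomposition along cosets defines a contractive \*-homomorphism
$$\Phi:L^1(G,B)\to\ell^1(G/N)\otimes_\gamma\big(C^*_r(G)\otimes_{\min}B\big),\qquad\Big\|\Phi\sum_s\delta_{g_s}u_s\Big\|=\sum_s\|\hat u_s\|_\infty.$$
The target is symmetric by Proposition 6.1.

The algebra $L^1(N)$ has an approximate identity consisting of contractions $b$ for which $K=\operatorname{supp}\hat b$ is compact [R, §2.6]. Every simple module $E$ has $b^2E\ne0$ for one of them. By Lemma 2.1, it suffices to prove $r(bfb)\le\|\Phi f\|$ for such $b$.

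Write $bfb=\sum\delta_{g_s}u_s$. Every $\hat u_s$ is supported in $K$. Fix $\varepsilon>0$. Choose $p_s>\|\hat u_s\|_\infty$ for $s$ in a large finite set, and $p_s=\|u_s\|_1$ otherwise, so that $\sum p_s\le\|\Phi f\|+\varepsilon$.

For a compact neighbourhood $W$ of $0$ in $X$, put $\phi(x)=|W\cap(W+x)|/|W|$, where $|\cdot|$ denotes Haar measure. By Plancherel's theorem, $\phi=\hat k$ for a probability density $k$ on $N$ satisfying
$$\|\delta_ak-k\|_1\le2\sup_{x\in W}|x(a)-1|.$$
For all $u$ and all $y\in X$,
$$\|\hat u\,\phi(\cdot-y)\|_{\mathsf A}\le\|\hat u(y)\|+\int_N\|u(a)\|\,\|\delta_ak-k\|_1\,da.$$
The left side is also at most $\|u\|_1$. So for small $W$ we have $\|\hat u_s\,\phi(\cdot-y)\|_{\mathsf A}\le p_s$ for all $s$ and $y$.

Use Section 4 with $V=X$, and with every $K_s$ equal to $K'=K-\operatorname{supp}\phi$. Choose $\theta$ so that $\phi(x-y)\ge e^{-\varepsilon}$ whenever $x,y\in K'$ and $\rho(x,y)<\theta$.

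For a word $w$ of length $n$, let $F_w$ be the corresponding function $\hat u$ in (7), and put $\psi(x)=\prod_{i<n}\phi(t_ix)$. Then
$$\Big(\int_X\psi\Big)F_w=\int_XF_w\,\psi(\cdot-y)\,dy.$$
The integrand has $\mathsf A$-norm at most $p_w$, and it vanishes unless $y\in K_w$.

The set $K_w$ is covered by $\operatorname{sep}_\theta(w)$ translates of $\{\psi\ge e^{-\varepsilon n}\}$. So $|K_w|\le\operatorname{sep}_\theta(w)\,e^{\varepsilon n}\int\psi$, and
$$\|F_w\|_{\mathsf A}\le e^{\varepsilon n}p_w\operatorname{sep}_\theta(w).$$
Lemma 4.1 gives $r(bfb)\le e^\varepsilon(\|\Phi f\|+\varepsilon)$. Let $\varepsilon\to0$.

**(1) ⇒ (3).** The algebra $\ell^1(G/N)$ is a quotient of $L^1(G)$, so $G/N$ is FC-hypercentral. Suppose that $Z\subset X$ is weakly mixing. Then $Z\times Z$ is weakly mixing for the diagonal action on $X\times X$.

Since $Z$ is infinite, we can choose $z_1,\dots,z_d,z'_1,\dots,z'_d\in Z$ with all $d^2$ sums $z_i+z'_j$ distinct. The set $Z+Z$ has no isolated points. Hence there are further points of $Z+Z$, indexed by $a\ge1$, such that these points and the $d^2$ sums have pairwise disjoint neighbourhoods.

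By [R, §2.6], there are $u_{ij},u_a\in L^1(N)$ of norm at most $2$ whose transforms take values in $[0,1]$, have pairwise disjoint supports, and equal $1$ near the respective points. Choose open sets $U_i,U'_j,O_a,O'_a$ meeting $Z$ such that
$$\hat u_{ij}=1\text{ on }U_i+U'_j,\qquad\hat u_a=1\text{ on }O_a+O'_a.$$

Apply Lemma 3.2 to $C_0(X\times X)$, regarding $G$ as a discrete group, with the orthogonal ideals $P_i=C_0(U_i\times U'_i)$ and $E_a=C_0(O_a\times O'_a)$. Let $g_a$ be the degree of $x_a$.

At level $k$, choose for each $\mathbf i$ a point $(z_{\mathbf i},z'_{\mathbf i})$ at which some $\xi\in R_{\mathbf i}$ is nonzero. Since $X_k$ is isometric on $R_{\mathbf i}$, each function $|x_{a_{l-1}}\cdots x_{a_1}\xi|$ is nonzero at this point. So (2) shows that $g_{a_{l-1}}\cdots g_{a_1}(z_{\mathbf i},z'_{\mathbf i})$ lies in $O_{a_l}\times O'_{a_l}$ when $a_l\ge1$, and in $U_{i_m}\times U'_{i_m}$ when $a_l$ is the $m$-th zero.

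Define
$$f=\delta_{g_0}\sum_{i,j}\omega^{ij}u_{ij}+\sum_{a\ge1}c_a\delta_{g_a}u_a\in L^1(G).$$
Then $\|f\|_*\le3$. Let $n=n_k$ and $t=g_{a_n}\cdots g_{a_1}$, and write the restriction of $f^n$ to $tN$ as $\delta_tu$.

The action on $X$ is additive and the supports are disjoint. So by (7), only the word $W_k$ contributes at the point $z_{\mathbf i}+z'_{\mathbf j}$. This gives
$$c(W_k)\,\Omega_{\mathbf{ij}}=\hat u(z_{\mathbf i}+z'_{\mathbf j})=\int_Nu(a)\,z_{\mathbf i}(a)\,z'_{\mathbf j}(a)\,da.$$
Each matrix $(z_{\mathbf i}(a)z'_{\mathbf j}(a))_{\mathbf{ij}}$ has rank one and trace norm $M$. Therefore
$$\|f^{n_k}\|_1\ge\|u\|_1\ge c(W_k)\sqrt M\ge4^{n_k}.$$
Thus $r(f)\ge4>\|f\|_*$, contradicting symmetry. ∎

## 8. Applications

**Proof of Corollary 2.** The dual action is again linear. So it suffices to show that a linear action on $k^n$ has no weakly mixing set $Z$.

Suppose $Z$ is one. Choose a basis $z_1,\dots,z_m\in Z$ of its span $L$, and a point $z\in Z\setminus\{z_1\}$. Weak mixing gives $g_l\in Q$ and points $z_{i,l},y_l\in Z$ with
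$$z_{i,l}\to z_i,\qquad g_lz_{i,l}\to z_i,\qquad y_l\to z_1,\qquad g_ly_l\to z.$$
The first two limits force $g_l|_L$ to converge to the inclusion of $L$ in $k^n$. This contradicts the last two. ∎

**Rigid symmetry does not imply hypersymmetry.** A group is *hypersymmetric* if the $L^1$-algebra of every Fell bundle over it is symmetric [FJM]. By Corollary 2, $L^1(G)$ is rigidly symmetric for $G=\mathbb Q_p\rtimes\mathbb Z$, where the generator acts by multiplication by $p$.

Let $G$ act affinely on $\mathbb Q_p$, and consider the crossed product $L^1(G,C_0(\mathbb Q_p))$. Its subalgebra $L^1(\mathbb Q_p,C_0(\mathbb Q_p))$ consists of integral kernels with norm $\int\sup_x|\kappa(x,x-t)|\,dt$. The generator $\delta$ of $\mathbb Z$ acts on these kernels by conjugation with the unitary dilation sending $\xi_n=p^{n/2}1_{p^n\mathbb Z_p}$ to $\xi_{n+1}$.

Put $\kappa_n(x,y)=\xi_0(x)\xi_n(y)$ and $v=\kappa_1\delta$. Then $vv^*=\kappa_0$ is a projection, so $\|v\|_*\le1$. But $v^n=\kappa_n\delta^n$ has norm $p^{n/2}$. Hence this crossed product is not symmetric.

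**Homeomorphisms.** For a homeomorphism of a compact metric space $X$, the algebra $\ell^1(\mathbb Z,C(X))$ is always symmetric. By Corollary 1, it is rigidly symmetric exactly when $X$ has no weakly mixing subset.

* It is not rigidly symmetric if the homeomorphism has positive topological entropy. This follows from Lemma 4.1 with a single letter.
* It is not rigidly symmetric if the system is nontrivial and topologically weakly mixing, even with zero entropy. Here one takes $Z=X$.
* It is rigidly symmetric if the system is distal. Indeed, by Baire's theorem the closure of a weakly mixing set contains a proximal pair of distinct points.
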